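\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title{Optimal rates for one-bit compressed sensing with non-Gaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing guarantees for recovering a unit vector $x$ from the signs of general sub-gaussian measurements contain an error term of order at least $\|x\|_\infty^{1/2}$, however many measurements are taken. We show that the correct worst-case term is $\|x\|_\infty$, and that it can be replaced by the reciprocal of a least common denominator of $x$, which is exponentially small in $s$ for most $s$-sparse signals. Up to this term, an efficient algorithm recovers a spread $s$-sparse signal from $m$ signs, each flipped with probability $p$, with error $O\big(s\log(en/s)/((1-2p)^2m)\big)$. Neither term can be improved. The result covers Bernoulli measurements and arbitrary signal sets, and it uses no dithering.
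\end{abstract}

\maketitle

\section{Introduction}

One-bit compressed sensing, introduced in \cite{BB}, asks for an estimate of a signal $x\in S^{n-1}$ from the signs of linear measurements. We work with the model
\begin{equation}\label{eq:model}
y_i=\eps_i\sign(\ip{\va_i,x}),\qquad i=1,\dots,m.
\end{equation}
The measurement vectors $\va_i\in\R^n$ are known, and $\sign(0)=1$. The unknown signs $\eps_i$ are independent of each other and of the $\va_i$, with $P(\eps_i=-1)=p<1/2$. Prior information about $x$ takes the form $x\in K$ for a closed subset $K$ of the Euclidean unit ball $B_2^n$. The main example is the set $S_{n,s}$ of vectors in $B_2^n$ with at most $s$ nonzero entries. The size of $K$ is measured by its mean width $w(K)=\E\sup_{z\in K-K}\ip{\vg,z}$, where $\vg$ is a standard Gaussian vector.

Gaussian measurements are well understood. Plan and Vershynin \cite{PV} showed that the program
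\begin{equation}\label{eq:program}
\max\ \frac1m\sum_{i=1}^m y_i\ip{\va_i,x'}\qquad\text{subject to}\qquad x'\in K
\end{equation}
has error of order $(w(K)^2/m)^{1/4}$ for fixed $p$. In the noiseless case, the optimal uniform error over $s$-sparse signals is $s/m$ up to logarithmic factors \cite{JLBB}, and Matsumoto and Mazumdar \cite{MM} proved that an efficient algorithm attains it. For approximately sparse signals the corresponding rate is $(s/m)^{1/3}$; see Chen and Yuan \cite{CY} and Chen, Mazumdar and Yuan \cite{CMY}. Efficient noise-tolerant algorithms are also known for isotropic log-concave measurements \cite{ABHZ,ZSA}. General sub-gaussian measurements give the Gaussian rates if the sensor is modified by \emph{dithering}, that is, by adding random thresholds before quantization \cite{DM,CY}.

Much less is known for the model \eqref{eq:model} itself when the $\va_i$ have general i.i.d.\ sub-gaussian coordinates. For symmetric distributions, Ai, Lapanowski, Plan and Vershynin \cite[Theorem 1.1]{ALPV} proved that the solution $\widehat x$ of \eqref{eq:program} satisfies, with high probability,\footnote{The factor printed as $2-p$ in the arXiv text of \cite{ALPV} stands for $\E\eps_i=1-2p$.}
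\begin{equation}\label{eq:old}
\|\widehat x-x\|_2\lesssim\|x\|_\infty^{1/4}+\Big(\frac{w(K)^2}{(1-2p)^2m}\Big)^{1/4}.
\end{equation}
Goldstein and Wei \cite{GW} analyzed a least squares variant by Stein's method. For a fixed non-Gaussian distribution and sparse signals, their error is of order $\|x\|_\infty^{1/2}+\sqrt{s\log(en/s)/m}$. We know of no better bound in this generality. Since $\|x\|_\infty\ge s^{-1/2}$, these bounds never go below $s^{-1/4}$ for an $s$-sparse signal.

Some error floor is unavoidable. Let the coordinates of $\va_i$ be symmetric Bernoulli variables, and let
\begin{equation}\label{eq:example}
x^\pm=(s-3/4)^{-1/2}\,(1,\dots,1,\pm\tfrac12,0,\dots,0),
\end{equation}
where the number $s-1$ of ones is odd. These unit vectors always produce the same signs, although $\|x^+-x^-\|_2=\|x^\pm\|_\infty$.

We show that this example has the worst possible order. Moreover, once $\|x\|_\infty$ is below a constant, the only obstruction is arithmetic. Unless a multiple of $x$ is close to a lattice point, as it is in \eqref{eq:example}, Bernoulli measurements achieve the optimal Gaussian rate.

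\subsection{Main Results}

Throughout, the coordinates of $\va_1,\dots,\va_m$ are independent copies of a random variable $a$ with
\[
\E a=0,\qquad \E a^2=1,\qquad \|a\|_{\psi_2}:=\sup_{\ell\ge1}\ell^{-1/2}(\E|a|^\ell)^{1/\ell}\le\kappa .
\]
Symmetry is not assumed. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\kappa$ and may change between occurrences.

Our bounds involve one parameter of the signal and one of the signal set. Let $\phi(\theta)=\E e^{\ii\theta a}$. For $\xi\in\R^n$ and $x\in S^{n-1}$, put
\begin{equation}\label{eq:LCD}
d(\xi)=\Big(\sum_{j=1}^n\big(1-|\phi(\xi_j)|^2\big)\Big)^{1/2},\qquad
D(x)=\inf\big\{t>0:\ d(tx)^2<8\log(t/2)\big\}.
\end{equation}
In the Bernoulli case $d(\xi)^2=\sum_j\sin^2\xi_j$, so $D(x)$ is the first scale at which $tx$ returns close to the lattice $\pi\mathbb Z^n$. It is a variant of the \emph{least common denominator} of Rudelson and Vershynin \cite{RV}. Logarithmic and distribution-dependent versions of that notion appear in \cite{Vsym} and \cite{LTV}. For the signal set we use a local mean width,
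\[
w_\delta(K)=\E\sup_{z\in K-K}\frac{\ip{\vg,z}}{\max(\|z\|_2,\delta)},\qquad\text{so that}\quad \frac{w(K)}2\le w_\delta(K)\le\frac{w(K)}\delta\quad(0<\delta\le1).
\]

The estimator starts from \eqref{eq:program} and refines its solution, giving most weight to the measurement vectors that are nearly orthogonal to the current estimate. This is the localization principle of learning theory \cite{BBZ,ABL,ZSA}; a version with soft weights appears in \cite{DKS}. The measurements themselves are nonadaptive.

\medskip
\noindent\textbf{Algorithm.} The parameters are a target accuracy $\delta>0$ and constants $r_0\le1/4$ and $L\ge1$. Let $\psi(t)=1/(1+t^2)$ and $r_k=2^{-k}r_0$, and let $J\ge0$ be the least integer with $r_J\le4\delta$. Fix disjoint sets $I_0,\dots,I_J\subseteq\{1,\dots,m\}$ of sizes $m_k=\lfloor2^{(k-J)/2}m/4\rfloor$.
\begin{itemize}
\item \emph{Step $0$.} Solve \eqref{eq:program} for the $m_0$ measurements in $I_0$. Let $x^{(0)}$ be a maximizer and $\widehat\lambda$ the maximal value, and put $u_0=x^{(0)}/\|x^{(0)}\|_2$. (If $m_0=0$ or $\widehat\lambda\le0$, return $0$.)
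\item \emph{Step $k$, for $k=1,\dots,J$.} Let $x^{(k)}$ be a point of $K$ nearest to
\[
u_{k-1}+\frac1{\widehat\lambda\,m_k}\sum_{i\in I_k}\psi\Big(\frac{\ip{\va_i,u_{k-1}}}{Lr_{k-1}}\Big)y_i\va_i .
\]
If $\|x^{(k)}-u_{k-1}\|_2>2r_{k-1}$, stop and return $u_{k-1}$. Otherwise put $u_k=x^{(k)}/\|x^{(k)}\|_2$.
\item If all steps are completed, return $u_J$.
\end{itemize}
For convex $K$, each step is a convex program. For $K=S_{n,s}$, each step reduces to hard thresholding, and the whole algorithm takes $O(mn)$ arithmetic operations. The value of $D(x)$ is not needed.

\begin{theorem}[Estimating a signal with random bit flips]\label{thm:main}
There are positive constants $\gamma_0,r_0,L,C_0$, depending only on $\kappa$, with the following property. Let $K\subseteq B_2^n$ be closed, and let $x\in K$ be a fixed unit vector with $\|x\|_\infty\le\gamma_0$. Let $0<\delta\le1$ and $\beta\ge1$, and suppose that the number of measurements \eqref{eq:model} satisfies
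\begin{equation}\label{eq:m}
m\ge C_0\,\frac{w_\delta(K)^2+\beta^2}{(1-2p)^2\,\delta}.
\end{equation}
Then, with probability at least $1-e^{-\beta^2}$, the output $\widehat x$ of the algorithm satisfies
\[
\|\widehat x-x\|_2\le C_0\Big(\delta+\frac1{D(x)}\Big).
\]
If $a$ has a bounded density, the same holds without the term $1/D(x)$, with constants depending on the law of $a$.
\end{theorem}

The proof is in Section~\ref{sec:main}. The next proposition, proved in the appendix, estimates the floor.

\begin{proposition}[Size of the error floor]\label{prop:D}\leavevmode
\begin{enumerate}
\item[(a)] Every unit vector $x$ satisfies $1/D(x)\le(\E a^4)^{1/2}\|x\|_4^2\le4\kappa^2\|x\|_\infty$.
\item[(b)] If $a$ satisfies Cram\'er's condition $\limsup_{|\theta|\to\infty}|\phi(\theta)|<1$, then every unit vector $x$ satisfies $1/D(x)\le\exp(-c_a/\|x\|_\infty^2)$, where $c_a>0$ depends on the law of $a$.
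\item[(c)] Let $x$ be uniformly distributed on the unit sphere of an $s$-dimensional coordinate subspace. With probability at least $1-Ce^{-cs}$, we have $\|x\|_\infty\le\gamma_0$ and $1/D(x)\le e^{-cs}$.
\end{enumerate}
\end{proposition}

To compare Theorem~\ref{thm:main} with \eqref{eq:old}, use part (a) and $w_\delta(K)\le w(K)/\delta$. The resulting bound is trivial when $\|x\|_\infty>\gamma_0$ or $\delta>1$, so those restrictions disappear.

\begin{corollary}[Estimating an arbitrary signal]\label{cor:general}
Let $K\subseteq B_2^n$ be closed, let $x\in K$ be any fixed unit vector, and let $\beta\ge1$. For a choice of $\delta$ that does not depend on $x$, with probability at least $1-e^{-\beta^2}$,
\[
\|\widehat x-x\|_2\le C\Big[\|x\|_\infty+\Big(\frac{w(K)^2}{(1-2p)^2m}\Big)^{1/3}+\frac{\beta^2}{(1-2p)^2m}\Big].
\]
\end{corollary}

For sparse signals, the standard width estimate for $2s$-sparse unit vectors \cite{PV} gives $w_\delta(S_{n,s})^2\le Cs\log(en/s)$ for every $\delta$. This yields the following.

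\begin{corollary}[Estimating a sparse signal]\label{cor:sparse}
Let $K=S_{n,s}$, and let $x\in K$ be a fixed unit vector with $\|x\|_\infty\le\gamma_0$. For a choice of $\delta$ that does not depend on $x$, with probability at least $1-e^{-s\log(en/s)}$,
\begin{equation}\label{eq:sparse}
\|\widehat x-x\|_2\le C\Big[\frac{s\log(en/s)}{(1-2p)^2m}+\frac1{D(x)}\Big].
\end{equation}
\end{corollary}

Thus the decay in $m$ improves from $m^{-1/2}$ to $m^{-1}$. The floor improves from $\|x\|_\infty^{1/2}$ to $\|x\|_\infty$ for every signal, and to $e^{-cs}$ for all but an exponentially small fraction of the $s$-sparse signals.

We also find the sharp dependence on $\|x\|_\infty$ for the original program.

\begin{theorem}[Estimating a signal with a single program]\label{thm:single}
Let $K\subseteq B_2^n$ be closed, let $x\in K$ be a fixed unit vector, and let $\beta\ge1$. With probability at least $1-e^{-\beta^2}$, every solution $\widehat x$ of \eqref{eq:program} satisfies
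\[
\|\widehat x-x\|_2^2\le C\Big(\kappa^8\|x\|_4^4+\frac{\kappa\,(w(K)+\beta)}{(1-2p)\sqrt m}\Big),
\]
where $C$ is an absolute constant.
\end{theorem}

Since $\|x\|_4^4\le\|x\|_\infty^2$, the term $\|x\|_\infty^{1/2}$ in the squared error bound of \cite{ALPV} becomes $\|x\|_\infty^2$. By \eqref{eq:example}, no larger exponent is possible. The proof is in Section~\ref{sec:single}.

Finally, both terms in \eqref{eq:sparse} are necessary. The following is proved in the appendix.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $C\le s\le n$.
\begin{enumerate}
\item[(a)] Let $a$ be symmetric Bernoulli and $C\sqrt s\le N\le e^{cs}$. There are $s$-sparse unit vectors $x^\pm$ with
\[
\|x^\pm\|_\infty\le\gamma_0,\qquad cN\le D(x^\pm)\le CN,\qquad\|x^+-x^-\|_2\ge c/N,
\]
such that $\sign\ip{v,x^+}=\sign\ip{v,x^-}$ for all $v\in\{-1,1\}^n$.
\item[(b)] Let $a$ be arbitrary, $1/4\le p<1/2$ and $e^{-cs}\le\delta\le c$. Suppose that $m\le cs\log(en/s)/((1-2p)^2\delta)$. For every estimator $\widehat x$ there is an $s$-sparse unit vector $x$ with $\|x\|_\infty\le\gamma_0$ and $1/D(x)\le\delta^2$ such that $P(\|\widehat x-x\|_2\ge\delta/4)\ge1/2$.
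\end{enumerate}
\end{theorem}

\section{General proof structure}\label{sec:structure}

We will show that each step of the algorithm halves the error bound until it reaches the scale $\delta+1/D(x)$. Write
\[
\va=\va_1,\qquad X=\ip{\va,x},\qquad q=1-2p,\qquad\lambda=\sqrt{2/\pi}.
\]
In this section and in Section~\ref{sec:main}, $x$ is a unit vector with $\|x\|_\infty\le1/2$, and $D=D(x)$. For the last assertion of Theorem~\ref{thm:main}, read $D=\infty$ and let the constants depend on the law of $a$. The two cases differ only in the proof of Lemma~\ref{lem:decay}.

A refinement step is driven by a random vector of the form
\[
G(u,b)=\frac1N\sum_{i=1}^N\psi\Big(\frac{\ip{\va_i,u}}b\Big)y_i\va_i,\qquad u\in S^{n-1},\ b>0.
\]
We measure its fluctuations in the seminorm
\[
\|v\|_*=\sup_{z\in K-K}\frac{\ip{v,z}}{\max(\|z\|_2,\delta)}\le\|v\|_2 .
\]
Only a fraction of order $b$ of the measurements receives substantial weight, and this reduces the fluctuations by a factor $\sqrt b$.

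\begin{proposition}[Concentration]\label{prop:conc}
Suppose that $1/D\le b\le1$, $\|u-x\|_2\le b$ and $1\le\beta\le\sqrt{Nb}$. With probability at least $1-e^{-\beta^2}$,
\[
\|G(u,b)-\E G(u,b)\|_*\le C\sqrt{b/N}\,\big(w_\delta(K)+\beta\big).
\]
\end{proposition}

The weights nevertheless preserve the information about $x-u$. The error in the next estimate is proportional to $r$, even when $r$ is far smaller than $\|x\|_\infty$. This is the main point of the paper.

\begin{proposition}[Expectation]\label{prop:exp}
There are constants $L\ge1$, $\gamma\in(0,1/2]$ and $0<r_0\le\min(1/4,1/L)$, depending only on $\kappa$, with the following property. If $\|x\|_\infty\le\gamma$, $1/(\gamma D)\le r\le r_0$, $r>0$ and $\|u-x\|_2\le r$, then
\[
\|\E G(u,Lr)-q\lambda(x-u)\|_2\le qr/100.
\]
\end{proposition}

Both propositions are proved in Section~\ref{sec:main}. They are combined through a deterministic projection argument of the kind used in \cite{PVY}.

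\begin{lemma}[One step]\label{lem:step}
Let $x\in K$, $r\ge4\delta$ and $\|u-x\|_2\le r$. Suppose that $G\in\R^n$ and $\widehat\lambda\in\R$ satisfy
\[
\|G-q\lambda(x-u)\|_*\le qr/50,\qquad|\widehat\lambda-q\lambda|\le q/100 .
\]
Then every point $x'\in K$ nearest to $v=u+G/\widehat\lambda$ satisfies $\|x'-x\|_2\le r/4$.
\end{lemma}

\begin{proof}
We have $\widehat\lambda\ge q/2$ and
\[
\widehat\lambda\,(v-x)=(\widehat\lambda-q\lambda)(u-x)+\big(G-q\lambda(x-u)\big).
\]
Hence $\|v-x\|_*\le3r/50\le r/8$. Expanding $\|v-x'\|_2^2\le\|v-x\|_2^2$ gives
\[
\|x'-x\|_2^2\le2\ip{v-x,x'-x}\le\frac r4\max(\|x'-x\|_2,\delta).
\]
Since $\delta\le r/4$, the claim follows.
\end{proof}

We end the section with two tools. The first is a standard consequence of Talagrand's majorizing measure theorem and the tail bound for generic chaining; see \cite[Sections 8.5--8.6]{Vbook}.

\begin{theorem}[Sub-gaussian comparison]\label{thm:tal}
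Let $V$ be a random vector in $\R^n$ with $\|\ip{V,z}\|_{\psi_2}\le\sigma\|z\|_2$ for all $z$. For every symmetric set $T\subseteq2B_2^n$ and every $\ell\ge1$,
\[
\Big(\E\sup_{z\in T}|\ip{V,z}|^\ell\Big)^{1/\ell}\le C\sigma\Big(\E\sup_{z\in T}\ip{\vg,z}+\sqrt\ell\Big),
\]
where $C$ is an absolute constant.
\end{theorem}

Recall also that a sum of $N$ independent centered vectors satisfying this hypothesis satisfies it with $C\sigma\sqrt N$ in place of $\sigma$, where $C$ is absolute. The second tool concerns the function $d$ in \eqref{eq:LCD}.

\begin{lemma}\label{lem:d}
For all $\xi,\eta\in\R^n$ the following hold.
\begin{enumerate}
\item[(i)] $d(\xi\pm\eta)\le d(\xi)+d(\eta)$ and $d(\xi)\le\|\xi\|_2$. In particular, $d$ is $1$-Lipschitz.
\item[(ii)] $d(\xi)^2\ge\|\xi\|_2^2-\frac13\E a^4\,\|\xi\|_4^4$.
\item[(iii)] Under Cram\'er's condition, $d(t\xi)^2\ge c_a\|\xi\|_2^2\min(t^2,\sigma^{-2})$ whenever $t\in\R$ and $\|\xi\|_\infty\le\sigma$.
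\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar a$ be the difference of two independent copies of $a$. Then $\E\bar a^2=2$, $\E\bar a^4=2\E a^4+6\le8\E a^4$, and
\[
d(\xi)^2=\sum_j\E\big(1-\cos(\xi_j\bar a)\big)=2\sum_j\E\sin^2(\xi_j\bar a/2).
\]
Part (i) follows from $|\sin(y\pm y')|\le|\sin y|+|\sin y'|$, Minkowski's inequality and $|\sin y|\le|y|$. Part (ii) follows from $1-\cos y\ge y^2/2-y^4/24$.

Under Cram\'er's condition, $|\phi|$ is bounded away from $1$ outside every neighborhood of zero. Together with (ii) in dimension one, this gives $1-|\phi(\theta)|^2\ge c_a\min(\theta^2,1)$. Part (iii) follows because $\min(t^2\xi_j^2,1)\ge\xi_j^2\min(t^2,\sigma^{-2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

All constants in this section are absolute. The bias of \eqref{eq:program} is governed by the vector $v_x=\E[\sign(X)\va]$.

\begin{proposition}[Bias]\label{prop:bias}
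Every unit vector $x$ satisfies $\|v_x-\lambda x\|_2\le C\E a^4\,\|x\|_4^2$.
\end{proposition}

The earlier bounds on this quantity \cite{ALPV,GW} are of order $\|x\|_\infty^{1/2}$; see also \cite{MORS} for the Bernoulli case. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $G=m^{-1}\sum_iy_i\va_i$, so that $\E G=qv_x$, and let $\alpha=\|v_x-\lambda x\|_2$. Proposition~\ref{prop:bias} gives $\alpha\le C\kappa^4\|x\|_4^2$. Apply Theorem~\ref{thm:tal} to $G-\E G$ with $\sigma=C\kappa/\sqrt m$, $T=(K-K)\cup\{\pm x\}$ and $\ell=\beta^2$. By Markov's inequality, with probability at least $1-e^{-\beta^2}$,
\[
\sup_{z\in T}|\ip{G-qv_x,z}|\le\Delta:=\frac{C\kappa(w(K)+\beta)}{\sqrt m}.
\]
Work on this event and put $\rho=\|\widehat x-x\|_2$. Since $\|\widehat x\|_2\le1$, we have $\ip{x,\widehat x-x}\le-\rho^2/2$. Optimality of $\widehat x$ now gives
\[
0\le\ip{G,\widehat x-x}\le-q\lambda\rho^2/2+q\alpha\rho+\Delta .
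\]
Therefore $\rho^2\le C(\alpha^2+\Delta/q)$, as claimed.
\end{proof}

On the same event, the maximal value $\widehat\lambda=\ip{G,\widehat x}$ is at least $\ip{G,x}\ge q\lambda-q\alpha-\Delta$ and at most $q\|v_x\|_2+2\Delta$. We record for later use that
\begin{equation}\label{eq:value}
|\widehat\lambda-q\lambda|\le q\alpha+2\Delta.
\end{equation}

The vector $v_x$ is a subgradient at $x$ of the convex function $F(u)=\E|\ip{\va,u}|$, so it can be located from the values of $F$. The Berry--Esseen theorem determines these values up to an error of order $\|u\|_3^3$. We need the next order. Such refinements for absolute moments are classical \cite{vB}, and we include a proof of the form we use.

\begin{lemma}[First absolute moment]\label{lem:moment}
Every unit vector $u$ satisfies $|F(u)-\lambda|\le C\E a^4\,\|u\|_4^4$.
\end{lemma}

\begin{proof}
Put $\Lambda=\E a^4\|u\|_4^4$. We may assume that $\Lambda\le1$. Let $\Phi(t)=\prod_j\phi(tu_j)$, and note that $|\Phi(t)|\le e^{-d(tu)^2/2}$. The identity $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}\,dt$ gives
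\[
F(u)-\lambda=\frac2\pi\int_0^\infty\frac{e^{-t^2/2}-\operatorname{Re}\Phi(t)}{t^2}\,dt .
\]
We split the integral at $\Lambda^{-1/4}$ and at $T=\Lambda^{-1/2}$.

For $|\theta|\le1$ we have $|\phi(\theta)-1|\le\theta^2/2$, and Taylor's formula gives
\[
\log\phi(\theta)=-\theta^2/2-\ii\,\theta^3\E a^3/6+O(\theta^4\E a^4).
\]
If $t\le\Lambda^{-1/4}$, then $|tu_j|\le1$ for all $j$, and so $\Phi(t)=e^{-t^2/2-\ii\omega t^3}(1+O(\Lambda t^4))$. Here $\omega=\frac16\E a^3\sum_ju_j^3$ is real, and $\omega^2\le\Lambda$ by Cauchy--Schwarz. Thus
\[
\operatorname{Re}\Phi(t)=e^{-t^2/2}\big(1+O(\Lambda(t^4+t^6))\big),
\]
and this range contributes $O(\Lambda)$.

For $|t|\le T$, Lemma~\ref{lem:d}(ii) gives $d(tu)^2\ge2t^2/3$, and hence $|\Phi(t)|\le e^{-t^2/3}$. So $\Phi$ contributes $O(\Lambda)$ on $[\Lambda^{-1/4},T]$. The Gaussian term contributes $O(\Lambda)$ on all of $[\Lambda^{-1/4},\infty)$.

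Finally, let $I=[kT,(k+1)T]$ with $k\ge1$, and let $t_*$ minimize $d(tu)$ over $I$. For $t\in I$, Lemma~\ref{lem:d} gives
\[
2d(tu)\ge d(tu)+d(t_*u)\ge d((t-t_*)u)\ge\sqrt{2/3}\,|t-t_*| .
\]
Therefore $\int_I|\Phi|\le C$, and $\int_T^\infty|\Phi(t)|t^{-2}\,dt\le C\sum_{k\ge1}(kT)^{-2}\le C\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Put $t=\|x\|_4^2/2\le1/2$, and let $\|h\|_2=t$. Then
\[
\tfrac12\le\|x+h\|_2\le1+\ip{x,h}+t^2/2,\qquad\|x+h\|_4^4\le8(\|x\|_4^4+t^4)\le Ct^2 .
\]
We have $\ip{v_x,u}\le F(u)$ for all $u$, with equality at $u=x$. By Lemma~\ref{lem:moment} and the homogeneity of $F$,
\[
\ip{v_x,h}\le F(x+h)-F(x)\le\lambda(\|x+h\|_2-1)+Ct^2\E a^4\le\lambda\ip{x,h}+Ct^2\E a^4 .
\]
Take the supremum over $h$ and divide by $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We derive the theorem from Propositions~\ref{prop:conc} and~\ref{prop:exp}, and then prove the propositions.

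\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L,\gamma,r_0$ from Proposition~\ref{prop:exp}. We will choose $\gamma_0\le\gamma$ small and $C_0$ large in terms of these constants and $\kappa$. We use the elementary inequality
\begin{equation}\label{eq:normalize}
\big\|v/\|v\|_2-u\big\|_2\le2\|v-u\|_2\qquad(v\ne0,\ u\in S^{n-1}).
\end{equation}

Put $\beta_k=(\beta^2+J-k+1)^{1/2}$, so that $\sum_{k=0}^Je^{-\beta_k^2}\le e^{-\beta^2}$. The definition of $J$ gives $2^{-J}\ge\delta$. By \eqref{eq:m}, every $m_k$ is then at least one, and hence $m_k\ge2^{(k-J)/2}m/8$. Consequently
\begin{equation}\label{eq:batch}
q^2m_kr_k\ge\frac{r_0}8\,2^{(J-k)/2}q^2m\delta\ge cC_0r_0\big(w_\delta(K)+\beta_k\big)^2,\qquad0\le k\le J,
\end{equation}
with an absolute constant $c$. Let $k_*$ be the least $k\ge0$ such that $k=J$ or $r_k<1/(\gamma D)$. We claim that, with probability at least $1-e^{-\beta^2}$, the algorithm completes Steps $0,\dots,k_*$ and
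\begin{equation}\label{eq:invariant}
\|u_k-x\|_2\le r_k\qquad\text{for }0\le k\le k_* .
\end{equation}

For Step $0$, apply Theorem~\ref{thm:single} and \eqref{eq:value} with $m_0$ and $\beta_0$. Use $\|x\|_4^2\le\gamma_0$, $w(K)\le2w_\delta(K)$ and \eqref{eq:batch}. If $\gamma_0$ is small and $C_0$ is large, then outside an event of probability $e^{-\beta_0^2}$,
\[
\|x^{(0)}-x\|_2\le r_0/2,\qquad|\widehat\lambda-q\lambda|\le q/100 .
\]
By \eqref{eq:normalize}, $\|u_0-x\|_2\le r_0$.

Now let $1\le k\le k_*$. Condition on the measurements in $I_0,\dots,I_{k-1}$, and assume that the earlier steps succeeded. Put $u=u_{k-1}$ and $r=r_{k-1}$. Then $r>4\delta$ and $r\ge1/(\gamma D)$. The measurements in $I_k$ are independent of the earlier ones, and $\beta_k^2\le m_kLr$ by \eqref{eq:batch}. So Propositions~\ref{prop:conc} and~\ref{prop:exp} apply to them with $N=m_k$ and $b=Lr$. Outside an event of conditional probability $e^{-\beta_k^2}$,
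\[
\|G(u,Lr)-q\lambda(x-u)\|_*\le\frac{qr}{100}+C\sqrt{\frac{Lr}{m_k}}\big(w_\delta(K)+\beta_k\big)\le\frac{qr}{50},
\]
again by \eqref{eq:batch}. Lemma~\ref{lem:step} gives $\|x^{(k)}-x\|_2\le r/4$. Thus the algorithm does not stop, and $\|u_k-x\|_2\le r/2=r_k$ by \eqref{eq:normalize}. This proves \eqref{eq:invariant}.

The remaining steps are controlled by the stopping rule. By \eqref{eq:normalize}, every completed step satisfies $\|u_k-u_{k-1}\|_2\le4r_{k-1}$. Therefore
\[
\|\widehat x-x\|_2\le r_{k_*}+\sum_{k>k_*}4r_{k-1}\le9r_{k_*}\le9\max\Big(4\delta,\frac1{\gamma D}\Big).\qedhere
\]
\end{proof}

Both propositions concern the law of $\va$ inside a thin slab $\{|X|\lesssim b\}$. We study it through the entire functions
\[
M_a(\zeta)=\E e^{\zeta a},\qquad M(z)=\E e^{\ip{\va,z}}=\prod_jM_a(z_j)\qquad(\zeta\in\CC,\ z\in\CC^n).
\]
The pairing $\ip{\cdot,\cdot}$ is extended bilinearly to $\CC^n$, while $\|\cdot\|_2$ is the Hermitian norm. Since $a$ is centered and sub-gaussian, $|M_a(\zeta)|\le e^{C|\zeta|^2}$. The next lemma shows that the decay of the characteristic function survives exponential tilting, at a cost that does not depend on the dimension.

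\begin{lemma}[Decay under tilting]\label{lem:decay}
For all $\xi\in\R^n$, $z\in\CC^n$ and $t_0\ge1$,
\begin{align}
|M(\ii\xi+z)|&\le\exp\big(-d(\xi)^2/4+C\|z\|_2^2\big),\label{eq:tilt}\\
\int_{t_0\le|t|\le D}|M(\ii tx+z)|\,dt&\le Ce^{C\|z\|_2^2}\big(t_0^{-1}+\|x\|_\infty\big).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:tilt} in dimension one. Let $\theta\in\R$, and put $\sigma^2=1-|\phi(\theta)|^2=\E|e^{\ii\theta a}-\phi(\theta)|^2$. Since $\E a=0$ and $\E a^2=1$,
\[
|\E ae^{\ii\theta a}|=\big|\E a(e^{\ii\theta a}-\phi(\theta))\big|\le\sigma .
\]
For $|\zeta|\le1$ we have $|e^{\zeta a}-1-\zeta a|\le|\zeta|^2a^2e^{|a|}$. Hence
\[
|M_a(\ii\theta+\zeta)|\le(1-\sigma^2/2)+|\zeta|\sigma+C|\zeta|^2\le1-\sigma^2/4+(C+1)|\zeta|^2,
\]
and we conclude by $1+y\le e^y$. For $|\zeta|>1$, use $|M_a(\ii\theta+\zeta)|\le M_a(\operatorname{Re}\zeta)\le e^{C|\zeta|^2}$ and $\sigma^2/4\le|\zeta|^2$. This proves \eqref{eq:tilt}.

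By \eqref{eq:LCD}, $e^{-d(tx)^2/4}\le4/t^2$ for $0<|t|<D(x)$. This gives \eqref{eq:tail} when $D=D(x)$.

Suppose now that $a$ has a bounded density $f_a$ and $D=\infty$. Order the coordinates so that $|x_1|\ge|x_2|\ge\cdots$, and let $x'=(0,0,x_3,\dots,x_n)$. Since $\|x\|_\infty\le1/2$, we have $\|x'\|_2^2\ge1/2$ and $x_2\ne0$. Cram\'er's condition holds by the Riemann--Lebesgue lemma, so Lemma~\ref{lem:d}(iii) gives
\[
d(tx)^2\ge d(tx')^2\ge c\min(t^2,x_2^{-2}).
\]
By \eqref{eq:tilt}, the range $t_0\le|t|\le1/|x_2|$ contributes at most $Ce^{C\|z\|_2^2}/t_0$. For $|t|>1/|x_2|$, apply \eqref{eq:tilt} only to the factors with $j\ge3$. For $j=1,2$, Plancherel's theorem gives
\[
\int_\R|M_a(\ii tx_j+z_j)|^2\,dt=\frac{2\pi}{|x_j|}\int_\R e^{2y\operatorname{Re}z_j}f_a(y)^2\,dy\le\frac{Ce^{C|z_j|^2}}{|x_2|}.
\]
By Cauchy--Schwarz, this range contributes at most $Ce^{C\|z\|_2^2}e^{-c/x_2^2}/|x_2|\le Ce^{C\|z\|_2^2}\|x\|_\infty$.
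\end{proof}

Esseen's smoothing argument turns this into a small ball estimate with an exponential weight.

\begin{lemma}[Weighted small ball estimate]\label{lem:ball}
For $z\in\R^n$, $y\in\R$ and $b>0$ with $b\ge1/D$,
\begin{equation}\label{eq:ball}
\E\one_{\{|X-y|\le b\}}\,e^{\ip{\va,z}}\le Cb\,e^{C\|z\|_2^2}.
\end{equation}
\end{lemma}

\begin{proof}
The Fej\'er function $k(t)=\int_{-1}^1(1-|\tau|)e^{\ii\tau t}\,d\tau$ is nonnegative, and it exceeds $1/2$ on $[-1,1]$. So the left side of \eqref{eq:ball} is at most
\[
2\E k\Big(\frac{X-y}b\Big)e^{\ip{\va,z}}\le2b\int_{|t|\le1/b}|M(\ii tx+z)|\,dt .
\]
Use \eqref{eq:tilt} for $|t|\le1$ and \eqref{eq:tail} for the rest.
\end{proof}

For a function $f\ge0$ and $\eta>0$, let $S_\eta(f)=\eta\sum_{j\in\mathbb Z}\sup_{[j\eta,(j+1)\eta]}f$ be its upper Riemann sum. Summing \eqref{eq:ball} over intervals of length $\eta b$ gives
\begin{equation}\label{eq:riemann}
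\E f(X/b)\,e^{\ip{\va,z}}\le Cb\,S_\eta(f)\,e^{C\|z\|_2^2}\qquad(z\in\R^n,\ \eta b\ge1/D).
\end{equation}
In particular,
\begin{equation}\label{eq:psiball}
\E\psi(X/b)\,e^{\ip{\va,z}}\le Cb\,e^{C\|z\|_2^2}\qquad(z\in\R^n,\ b\ge1/D).
\end{equation}
We will also use three elementary properties of the weight, the last of which follows from the first:
\begin{equation}\label{eq:psi}
|\psi'|\le\psi,\qquad|\psi''|\le2\psi,\qquad\psi(t+h)\le e^{|h|}\psi(t).
\end{equation}

\subsection{Expectation: Proof of Proposition~\ref{prop:exp}}

Let $P_x=I-xx^{\mathsf T}$. Inside the slab, $\va$ need not be close to Gaussian; for instance, its coordinates outside the support of $x$ keep their original law. Its first two moments, however, are close to the Gaussian ones. We prove this by the classical method of band-limited test functions (cf.\ \cite{Stone}).

\begin{lemma}[Weighted local limit theorem]\label{lem:LLT}
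Let $f:\R\to\R$ be continuous away from zero, with $|f|\le\psi$, and let $0<\eps<1$. There is $\gamma\in(0,1/2]$, depending on $f$, $\eps$ and $\kappa$, with the following property. If $\|x\|_\infty\le\gamma$, $0<b\le\gamma$ and $b\ge1/(\gamma D)$, then for all $z,z'\in B_2^n$,
\[
\big|\E f(X/b)\ip{\va,z}\big|\le\eps b,\qquad
\Big|\E f(X/b)\ip{\va,z}\ip{\va,z'}-\frac{b\,\ip{P_xz,z'}}{\sqrt{2\pi}}\int_\R f\Big|\le\eps b .
\]
\end{lemma}

\begin{proof}
Choose $c_0\in(0,1]$, depending on $\kappa$, such that $|M_a(\zeta)-1|\le1/2$ for $|\zeta|\le4c_0$. The function $Q(\zeta)=\log M_a(\zeta)-\zeta^2/2$ is analytic and bounded on this disc, and $Q(0)=Q'(0)=Q''(0)=0$. Hence
\begin{equation}\label{eq:Q}
|Q'(\zeta)|\le C|\zeta|^2\qquad(|\zeta|\le2c_0).
\end{equation}
Consider the entire function
\[
\mathcal E(z)=\frac1b\E f(X/b)e^{\ip{\va,z}}-\frac{\int f}{\sqrt{2\pi}}\,M(z)e^{-\ip{x,z}^2/2}.
\]
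We will show that
\begin{equation}\label{eq:goal}
|\mathcal E(z)|\le C\eps\qquad(z\in\CC^n,\ \|z\|_2\le c_0),
\end{equation}
with $C$ independent of $\eps$. This suffices. Indeed, at the origin $M(z)e^{-\ip{x,z}^2/2}$ has gradient $0$ and Hessian $P_x$. Cauchy's estimates for $(\zeta,\zeta')\mapsto\mathcal E(\zeta z+\zeta'z')$ on the polydisc of radius $c_0/2$ then give both assertions with $C\eps$ in place of $\eps$, and we may rescale $\eps$.

\emph{Smoothing.} Let $k$ be the Fej\'er function above, and let $\widetilde f$ be the convolution of $f$ with the probability density $\frac R{2\pi}k(Rt)$. Fix $R\ge1$ so large that $\int|f-\widetilde f|\le\eps$. We have
\[
\widetilde f(t)=\int_{-R}^R\varphi(\tau)e^{\ii\tau t}\,d\tau,\qquad
\varphi(\tau)=\frac{1-|\tau|/R}{2\pi}\int_\R f(y)e^{-\ii\tau y}\,dy .
\]
The function $\varphi$ is continuous, $|\varphi|\le1/2$, and $\varphi(0)=\frac1{2\pi}\int f$.

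Both $f$ and the density are bounded by multiples of $\psi$, and so is their convolution. Also, $|f-\widetilde f|$ is continuous away from zero. By dominated convergence, $S_\eta(|f-\widetilde f|)\to\int|f-\widetilde f|$ as $\eta\to0$. Fix $\eta$ with $S_\eta(|f-\widetilde f|)\le2\eps$, and require $\gamma\le\eta$. Applying \eqref{eq:riemann} with $\operatorname{Re}z$ gives
\begin{equation}\label{eq:smooth}
\frac1b\big|\E(f-\widetilde f)(X/b)e^{\ip{\va,z}}\big|\le C\eps .
\end{equation}

\emph{High frequencies.} By Fubini's theorem,
\begin{equation}\label{eq:fourier}
\frac1b\E\widetilde f(X/b)e^{\ip{\va,z}}=\int_{|t|\le R/b}\varphi(bt)\,M(\ii tx+z)\,dt .
\end{equation}
Put $t_0=1/\eps$, and require $\gamma\le\min(\eps,1/R)$. Then $t_0\le R/b\le D$. By \eqref{eq:tail}, the range $|t|\ge t_0$ contributes at most $C\eps$.

\emph{Low frequencies.} Require $\gamma t_0\le c_0$ and $\gamma t_0^3\le\eps$. For $|t|\le t_0$, \eqref{eq:Q} gives
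\[
\sum_j|Q(z_j+\ii tx_j)-Q(z_j)|\le C\sum_j|tx_j|\big(|z_j|^2+t^2x_j^2\big)\le Ct_0^3\|x\|_\infty\le C\eps .
\]
Consequently
\[
M(\ii tx+z)=M(z)\,e^{-t^2/2+\ii t\ip{x,z}}\,(1+O(\eps)).
\]
Take $\gamma$ small enough that also $|\varphi(\tau)-\varphi(0)|\le\eps$ for $|\tau|\le\gamma t_0$. Since $|M(z)|\le C$ and $|\ip{x,z}|\le1$, the contribution of $|t|\le t_0$ to \eqref{eq:fourier} equals
\[
\varphi(0)M(z)\int_\R e^{-t^2/2+\ii t\ip{x,z}}\,dt+O(\eps)=\frac{\int f}{\sqrt{2\pi}}\,M(z)e^{-\ip{x,z}^2/2}+O(\eps).
\]
Together with \eqref{eq:smooth}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Fix a unit vector $z$, and put
\[
b=Lr,\qquad h=(u-x)/b,\qquad H=\ip{\va,h},\qquad Z=\ip{\va,z}.
\]
Then $\|h\|_2\le1/L$ and $\ip{\E G(u,b),z}=q\E\sign(X)\psi(X/b+H)Z$. By \eqref{eq:psi} and Taylor's formula,
\[
|\psi(t+H)-\psi(t)-H\psi'(t)|\le H^2e^{|H|}\psi(t).
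\]
With $f_0(t)=\sign(t)\psi(t)$ and $f_1(t)=\sign(t)\psi'(t)$, we obtain
\begin{equation}\label{eq:taylor}
q^{-1}\ip{\E G(u,b),z}=\E f_0(X/b)Z+\E f_1(X/b)HZ+\mathcal R,
\end{equation}
where $|\mathcal R|\le\E\psi(X/b)|Z|H^2e^{|H|}$. Now
\[
|Z|H^2e^{|H|}\le2L^{-2}e^{|Z|+2L|H|}\le2L^{-2}\sum_{\pm,\pm}e^{\ip{\va,\pm z\pm2Lh}},
\]
and $\|\pm z\pm2Lh\|_2\le3$. By \eqref{eq:psiball}, $|\mathcal R|\le Cb/L^2=Cr/L$, with $C$ independent of $L$. Fix $L$ so that $|\mathcal R|\le r/300$.

Next, let $\gamma$ be such that Lemma~\ref{lem:LLT} holds for both $f_0$ and $f_1$ with $\eps=1/(600L)$. Put $r_0=\min(\gamma/L,1/150)$. Then $1/(\gamma D)\le b\le\gamma$, so the lemma applies. Since $\int f_1=-2$, the sum of the first two terms on the right of \eqref{eq:taylor} differs by at most $2\eps b=r/300$ from
\[
-\frac{2b}{\sqrt{2\pi}}\ip{P_xh,z}=\lambda\ip{P_x(x-u),z}.
\]
Finally, $x$ and $u$ are unit vectors, so
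\[
\|P_x(x-u)-(x-u)\|_2=\ip{x-u,x}=\|x-u\|_2^2/2\le r/300 .
\]
The three errors add up to at most $r/100$. Take the supremum over $z$.
\end{proof}

\subsection{Concentration: Proof of Proposition~\ref{prop:conc}}

We interpret the weights as probabilities of selecting measurements. About $Nb$ measurements are selected, and the selected vectors are still sub-gaussian.

Put $\psi_i=\psi(\ip{\va_i,u}/b)\in(0,1]$ and $h=(u-x)/b\in B_2^n$. By \eqref{eq:psi}, $\psi_1\le\psi(X/b)(e^{\ip{\va,h}}+e^{-\ip{\va,h}})$. Hence \eqref{eq:psiball} gives
\begin{equation}\label{eq:selected}
\E\psi_1e^{\ip{\va,z}}\le Cb\,e^{C\|z\|_2^2}\qquad\text{for all }z\in\R^n .
\end{equation}
Let $\sigma_i$ be independent symmetric signs, independent of everything else. Given the $\va_i$, let $\chi_i\in\{0,1\}$ be independent with means $\psi_i$. Put $\ell=2\beta^2$ and $G=G(u,b)$. We symmetrize, absorb $y_i$ into $\sigma_i$, and apply Jensen's inequality in the $\chi_i$. This gives
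\begin{equation}\label{eq:symm}
\E\|G-\E G\|_*^\ell\le\E\Big\|\frac2N\sum_{i=1}^N\sigma_i\psi_i\va_i\Big\|_*^\ell\le\E\Big\|\frac2N\sum_{i=1}^N\sigma_i\chi_i\va_i\Big\|_*^\ell .
\end{equation}

Let $\nu_0=\E\psi_1$ and $\nu=\max(\nu_0,b)$. By \eqref{eq:selected}, $b\le\nu\le\min(1,Cb)$. Define a symmetric random vector $V$ as follows. With probability $\nu_0/\nu$ it is drawn from the law of $\sigma_1\va_1$ conditioned on $\chi_1=1$, and otherwise it is zero. The i.i.d.\ vectors $\sigma_i\chi_i\va_i$ are then distributed as $\chi_i'V_i$, where the $V_i$ are copies of $V$, the $\chi_i'\in\{0,1\}$ have mean $\nu$, and all of these are independent. By \eqref{eq:selected},
\[
\E e^{\ip{V,z}}\le1+\nu^{-1}\E\psi_1\cosh\ip{\va,z}\le Ce^{C\|z\|_2^2}\qquad(z\in\R^n).
\]
Chernoff's bound now yields $\|\ip{V,z}\|_{\psi_2}\le C\|z\|_2$.

Condition on the $\chi_i'$, and let $S=\sum_i\chi_i'$. Theorem~\ref{thm:tal} applies to $\sum_i\chi_i'V_i$ with $\sigma=C\sqrt S$. With \eqref{eq:symm}, it gives
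\[
\big(\E\|G-\E G\|_*^\ell\big)^{1/\ell}\le\frac CN\big(\E S^{\ell/2}\big)^{1/\ell}\big(w_\delta(K)+\beta\big).
\]
Since $\E e^S\le e^{2N\nu}$, we have $P(S>2N\nu+t)\le e^{-t}$. Therefore $(\E S^{\ell/2})^{2/\ell}\le2N\nu+C\ell\le CNb$. Markov's inequality completes the proof. \qed

\section{Conclusion}

For a fixed signal without dominant coordinates, undithered sub-gaussian one-bit measurements achieve the optimal sparse recovery rate down to the resolution $1/D(x)$. This resolution is at worst of order $\|x\|_\infty$, and it is exponentially small for most sparse signals. For distributions with a bounded density there is no floor at all.

Our guarantees, like those of \cite{ALPV,GW}, concern one fixed signal and random bit flips. We have not treated uniform recovery or adversarial flips, nor tracked the dependence on $\kappa$ in Theorem~\ref{thm:main}. Theorem~\ref{thm:lower}(a) shows that the floor $1/D(x)$ is attained at every scale between $e^{-cs}$ and $c/\sqrt s$; we do not claim that it is attained at every signal.

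\appendix
\section{The error floor and the lower bounds}

\subsection{Proof of Proposition~\ref{prop:D}}

(a) For $0<t\le(\E a^4)^{-1/2}\|x\|_4^{-2}$, Lemma~\ref{lem:d}(ii) gives
\[
d(tx)^2\ge2t^2/3\ge t^2/e\ge8\log(t/2).
\]
This proves the first inequality. The second follows from $\E a^4\le16\kappa^4$ and $\|x\|_4^2\le\|x\|_\infty$.

(b) By continuity, $d(tx)^2\le8\log(t/2)$ at $t=D(x)$. At this point, Lemma~\ref{lem:d}(iii) and part (a) give $d(tx)^2\ge c_a\|x\|_\infty^{-2}$. The claim follows after adjusting $c_a$.

(c) We begin with a criterion that will be used again. For each $c_2>0$ there is $\gamma_1>0$, depending on $c_2$ and $\kappa$, such that every unit vector with $\|x\|_\infty\le\gamma_1$ satisfies
\begin{equation}\label{eq:criterion}
d(tx)\ge c_2\min(t,\sqrt s)\ \text{ for }0\le t\le T\quad\Longrightarrow\quad D(x)\ge\min\big(T,e^{c_2^2s/8}\big).
\end{equation}
Indeed, choose $t_1$ such that $c_2^2t^2\ge8\log(t/2)$ for $t\ge t_1$. By (a), $D(x)\ge t_1$ if $\gamma_1$ is small. For $t_1\le t\le\min(T,e^{c_2^2s/8})$, the hypothesis gives $d(tx)^2\ge8\log(t/2)$. Part (c) is now a consequence of the following lemma. \qed

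\begin{lemma}\label{lem:random}
There is $c_1\in(0,1)$, depending only on $\kappa$, with the following property. Let $x$ be uniform on $S^{s-1}$, and let $\gamma_1>0$. With probability at least $1-Ce^{-cs}$, where $C$ and $c$ may also depend on $\gamma_1$,
\begin{equation}\label{eq:generic}
\|x\|_\infty\le\gamma_1\qquad\text{and}\qquad d(tx)\ge c_1\min(t,\sqrt s)\quad\text{for }0\le t\le e^{c_1s}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $s\ge4$. Write $x=\vg/\|\vg\|_2$ with $\vg$ standard Gaussian in $\R^s$. By standard tail bounds, with probability at least $1-Ce^{-cs}$,
\[
\tfrac12\sqrt s\le\|\vg\|_2\le2\sqrt s,\qquad\|\vg\|_\infty\le\tfrac12\gamma_1\sqrt s,\qquad\sum_jg_j^2\one_{\{|g_j|\le1\}}\ge s/10 .
\]
Here we used $\E g_1^2\one_{\{|g_1|\le1\}}>0.19$. Let $\tau_0=1/(4\kappa^2)$. By Lemma~\ref{lem:d}(ii), $1-|\phi(\theta)|^2\ge2\theta^2/3$ for $|\theta|\le\tau_0$. On the event above, therefore, $d(\tau\vg)^2\ge\tau^2s/15$ for $0\le\tau\le\tau_0$.

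For fixed $\tau\ge\tau_0$, $d(\tau\vg)^2$ is a sum of $s$ i.i.d.\ variables with values in $[0,1]$. Their mean is $\E(1-e^{-\tau^2\bar a^2/2})$, with $\bar a$ as in the proof of Lemma~\ref{lem:d}. This mean increases with $\tau$, and it is at least $\tau_0^2/15$ at $\tau_0$. Put $c_3=\tau_0/8$. Hoeffding's inequality gives $P(d(\tau\vg)\le c_3\sqrt s)\le e^{-2c_4s}$ for some $c_4=c_4(\kappa)>0$.

Take a union bound over a grid of step $c_3/4$ in $[\tau_0,e^{c_4s}]$. On the event above, $\tau\mapsto d(\tau\vg)$ is $2\sqrt s$-Lipschitz. So, outside a further event of probability $Ce^{-c_4s}$, we have $d(\tau\vg)\ge c_3\sqrt s/2$ on the whole interval. Substituting $\tau=t/\|\vg\|_2$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $c_1$ be as in Lemma~\ref{lem:random}. Fix $\gamma_1\le\gamma_0$ such that \eqref{eq:criterion} holds with $c_2=c_1/4$. In every sufficiently large dimension, the lemma provides a unit vector satisfying \eqref{eq:generic} with $\gamma_1/2$ in place of $\gamma_1$.

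(a) Take such a vector $x^0\in\R^{s-1}$. Choose $k\in\mathbb Z^{s-1}$ with odd coordinate sum and $\|k-Nx^0\|_\infty\le1$. This is possible because every coordinate admits two consecutive integer values. Padding all vectors with zeros, put
\[
\ell=(\|k\|_2^2+1/4)^{1/2},\qquad x^\pm=\ell^{-1}(k,\pm1/2).
\]
Every signed sum of the $k_j$ is an odd integer, so $x^+$ and $x^-$ produce the same signs.

We have $\|\ell x^\pm-Nx^0\|_2\le\sqrt s$. Since $N\ge C\sqrt s$, it follows that $N/2\le\ell\le2N$, and so $\|x^+-x^-\|_2=1/\ell\ge1/(2N)$. By \eqref{eq:normalize}, $\|x^\pm-x^0\|_2\le2\sqrt s/N$, whence $\|x^\pm\|_\infty\le\gamma_1$. For $0\le t\le c_1N/8$, the bounds $C\sqrt s\le N\le e^{cs}$ and Lemma~\ref{lem:d}(i) give
\[
d(tx^\pm)\ge\frac{c_1}2\min(t,\sqrt s)-\frac{2t\sqrt s}N\ge\frac{c_1}4\min(t,\sqrt s).
\]
Thus $D(x^\pm)\ge cN$ by \eqref{eq:criterion}. Finally, $d(2\pi\ell x^\pm)=0$, so $D(x^\pm)\le2\pi\ell\le4\pi N$.

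(b) This time take $x^0$ in dimension $\lfloor s/2\rfloor$, and pad it with zeros. By \eqref{eq:criterion}, $1/D(x^0)\le\delta$ if the constant $c$ in the statement is small enough. At least $n/2$ coordinates remain. The Gilbert--Varshamov bound provides a set $\mathcal V$ of $\lfloor s/8\rfloor$-sparse unit vectors on those coordinates, with pairwise distances at least $1/2$ and $\log|\mathcal V|\ge c's\log(en/s)$, where $c'>0$ is absolute. Put
\[
x^v=\alpha x^0+\delta v\quad(v\in\mathcal V),\qquad\alpha=\sqrt{1-\delta^2}\ge1/2 .
\]
These are $s$-sparse unit vectors with $\|x^v\|_\infty\le\gamma_1$ and pairwise distances at least $\delta/2$. Since the supports of $x^0$ and $v$ are disjoint,
\[
d(tx^v)\ge d(\alpha tx^0)\ge\frac{c_1}4\min(t,\sqrt s)\qquad(0\le t\le e^{c_1\lfloor s/2\rfloor}).
\]
So \eqref{eq:criterion} gives $D(x^v)\ge e^{2cs}\ge\delta^{-2}$ for small $c$.

If $\ip{\va,x^v}$ and $\ip{\va,x^0}$ have different signs, then $|\ip{\va,x^0}|\le2\delta|\ip{\va,v}|$. The two sides of this inequality are independent. Condition on $\ip{\va,v}$, and apply Lemma~\ref{lem:ball} to $x^0$ with $z=0$, $y=0$ and $b=\delta+2\delta|\ip{\va,v}|$. This shows that the signs differ with probability at most $C\delta$.

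The Kullback--Leibler divergence of the law of $(\va_i,y_i)_{i\le m}$ under $x^v$ from its law under $x^0$ is therefore at most
\[
Cm\delta\,q\log\frac{1-p}p\le4Cm\delta q^2\le\frac14\log|\mathcal V| .
\]
Here we used $p\ge1/4$ and the assumed bound on $m$. Let $v$ be uniform on $\mathcal V$. By Fano's inequality, every rule for identifying $v$ fails with probability at least $3/4-\log2/\log|\mathcal V|\ge1/2$. An estimate with $\|\widehat x-x^v\|_2<\delta/4$ identifies $v$, so the claim follows. \qed

\end{document}
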